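# Seven passes: a short proof of a 1/2-approximation for non-monotone $k$-submodular maximization under a matroid constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Yang recently gave a $0.48$-approximation for maximizing a nonnegative $k$-submodular function, $k\ge2$, under a matroid constraint. We give a short, self-contained proof of their theorem. It also improves the ratio to $1/2$, which is optimal for $k=2$ and as $k\to\infty$. For any prescribed selection probabilities, seven passes over the ground set produce a fractional solution worth half the optimum, up to a linear error term. Gradient ascent on the selection probabilities then averages that term away.

## 1. Introduction

Let $V$ be a set of $n$ elements and let $k\ge 2$. A *labeling* is a vector $s\in\{0,1,\dots,k\}^V$, where $0$ means "not selected". Its *support* is $\{e:s_e\neq0\}$. A function $f$ on labelings is *$k$-submodular* if
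$$f(s)+f(t)\ge f(s\sqcap t)+f(s\sqcup t).$$
Here $s\sqcap t$ keeps the labels on which $s$ and $t$ agree. The labeling $s\sqcup t$ keeps the nonzero labels of both, except that an element with two different nonzero labels gets $0$.

We are given a value oracle for a nonnegative $k$-submodular $f$ and an independence oracle for a matroid on $V$. A labeling is *feasible* if its support is independent. Let $\mathrm{OPT}$ be the largest value of a feasible labeling. We assume neither monotonicity nor $f(\mathbf 0)=0$.

**Previous results.** Sun, Liu and Li [14] obtained the ratio $1/3$, and Chen et al. [5] improved it to $\sqrt2-1$. Aggarwal [1] obtained $0.4456$ for $k=2$ and $0.4541$ for $k\ge3$. The best previous ratio that we know is $0.48$, due to Wang, Wang and Yang [15]. The ratio $1/2$ was known for a cardinality or knapsack constraint [5], and $1/2-\varepsilon$ for a fixed number of knapsacks [6].

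Even without a constraint, polynomially many queries cannot achieve a constant above $1/2$ for $k=2$ [7, 16]. For general $k$, they cannot achieve a constant above $(k+1)/(2k)$ [11], a bound recently sharpened to $k/(2k-1)$ [4].

**Our results.**

**Theorem 1.** *For every $k\ge2$, every matroid and every $\varepsilon\in(0,1)$, a randomized algorithm returns a feasible labeling $s$ with*
$$\mathbb E f(s)\ \ge\ \frac{\mathrm{OPT}+f(\mathbf 0)}2-\varepsilon\,\mathrm{OPT}.$$
*Its running time and its numbers of value and independence queries are polynomial in $n$, $k$ and $1/\varepsilon$.*

Taking $\varepsilon=1/50$ gives $\mathbb Ef(s)\ge\frac{12}{25}\mathrm{OPT}$, which is the main theorem of [15]. Guessing one element removes the $\varepsilon$.

**Corollary 2.** *For every $k\ge 2$ and every matroid, there is a randomized polynomial-time $1/2$-approximation.*

**What is new.** The algorithm of [15] chooses elements and labels at the same time. Its analysis needs a nested chain of comparison solutions, a two-parameter label rule, a differential equation and two integral estimates. It then needs smoothing and discretization arguments.

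We fix the selection probabilities $y_e$ first, and fill each element at a speed that depends on its own $y_e$. An element with $y_e=1$ is filled at once, while an element with small $y_e$ is filled at an almost constant rate. This schedule and the inequality it gives (Lemma 4) are the new ingredients. With them, a single comparison solution and a parameter-free label rule suffice. Each update changes one element, so there are no second-order errors.

**What is borrowed.** The label rule and its bounds (Lemma 3) are due to Chen et al. [5], building on [2, 11]. Our potential is a fractional form of theirs, and is also the equal-threshold case of the potential in [15]. We take the use of upper gradient estimates from [15]. The multilinear extension and its rounding are from [17, 3]. Removing a linear error term by online gradient ascent [18] follows Pedramfar and Aggarwal [13], and Aggarwal [1] applied this method to the present problem. We prove everything that we use.

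## 2. Preliminaries

For $s_e=0$, let $s+(e,i)$ be $s$ with label $i$ given to $e$, and put $\Delta_{e,i}(s)=f(s+(e,i))-f(s)$. Write $s\preceq t$ if $t$ keeps all nonzero labels of $s$. For $s\preceq t$ with $t_e=0$, and for labels $i\ne i'$,
$$\Delta_{e,i}(s)\ge\Delta_{e,i}(t),\qquad \Delta_{e,i}(s)+\Delta_{e,i'}(s)\ge0. \tag{1}$$
The first inequality is the definition applied to $s+(e,i)$ and $t$. The second is the definition applied to $s+(e,i)$ and $s+(e,i')$. Call a vector $a\in\mathbb R^k$ *pairwise monotone* if $a_i+a_{i'}\ge0$ for all $i\ne i'$.

Delete the loops of the matroid. If no element remains, return $\mathbf 0$. Otherwise let $M=\max_{e,i}\Delta_{e,i}(\mathbf 0)$. By (1), all marginals lie in $[-M,M]$. If $M=0$, then $f$ is constant and we return $\mathbf 0$. Otherwise scale $f$ so that $M=1$. Singletons are feasible and $f(\mathbf 0)\ge0$, so $\mathrm{OPT}\ge1$.

**The multilinear extension.** A *fractional labeling* $x$ has a row $x_e\in\mathbb R^k_{\ge0}$ for each element $e$, with mass $|x_e|=\sum_i x_{e,i}\le1$. Independently give each $e$ label $i$ with probability $x_{e,i}$, and label $0$ with probability $1-|x_e|$. Let $F(x)$ be the expected value of $f$ on this random labeling. Let $\nabla_eF(x)\in[-1,1]^k$ be the vector of expected marginals of $e$ when all other elements are labeled in this way. We use three facts.

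- **(F1)** Changing the row $x_e$ by a vector $d$ changes $F$ by exactly $\langle d,\nabla_eF(x)\rangle$.
- **(F2)** $\nabla_eF(x)$ is pairwise monotone.
- **(F3)** If $x\le x'$, then $\nabla_eF(x')\le\nabla_eF(x)$.

Vector inequalities are coordinatewise. Fact (F1) follows by conditioning on the other elements. Facts (F2) and (F3) follow by taking expectations in (1), where for (F3) we couple the two random labelings so that $s\preceq s'$.

The algorithm estimates gradients by sampling. An estimate $w$ of $\nabla_eF(x)$ is *$h$-accurate* if
$$\nabla_eF(x)\le w\le\nabla_eF(x)+h\mathbf 1 .$$
Our estimates will always have entries at most $2$, whether or not they are accurate.

**The label rule.** Given $w\in\mathbb R^k$, number the labels so that $w_1\ge w_2\ge\dots\ge w_k$. Put
$$u=\max(w_1,0),\qquad v=\max(w_2,0),\qquad p=\frac{(u,v,0,\dots,0)}{u+v},\qquad G=\langle p,w\rangle .$$
If $u=0$, take $p=(1,0,\dots,0)$.

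**Lemma 3.** *If $a\le w$ is pairwise monotone and $\ell\in\{1,\dots,k\}$, then*
$$G\ge(2\sqrt2-2)\,u,\qquad \langle p,a\rangle\ge G-u,\qquad \langle p,a\rangle-a_\ell\ge-G .$$

*Proof.* If $u=0$, then $a\le w\le0$, and pairwise monotonicity forces $a=w=0$. So assume $u>0$. By the AM–GM inequality,
$$G=\frac{u^2+v^2}{u+v}=(u+v)+\frac{2u^2}{u+v}-2u\ge(2\sqrt2-2)u .$$
Since $a_1+a_2\ge0$ and $a_2\le v$,
$$\langle p,a\rangle=\frac{u(a_1+a_2)-(u-v)a_2}{u+v}\ge-\frac{(u-v)v}{u+v}=G-u .$$
For the third inequality it suffices to show $\langle p,a\rangle-a_\ell\ge-\frac{2uv}{u+v}$, because $2uv\le u^2+v^2$. If $\ell\ne1$, then $a_\ell\le v$, so $\langle p,a\rangle-a_\ell\ge G-u-v=-\frac{2uv}{u+v}$. If $\ell=1$, then $\langle p,a\rangle-a_1=\frac{v(a_2-a_1)}{u+v}$, and $a_2-a_1\ge-2a_1\ge-2u$. ∎

## 3. Seven passes

Fix any $y\in[0,1]^V$. We build a fractional labeling whose row masses are $y$. The matroid plays no role in this section.

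**The weights.** Put
$$\rho=\frac78,\qquad c=\frac1{2(1-\rho^7)},\qquad b_j=c\,(1-\rho^{7-j})\quad(0\le j\le7),$$
so that $\frac12=b_0>b_1>\dots>b_7=0$. Since $\rho^7=823543/2097152<0.393$, we have
$$c<0.824<2\sqrt2-2 .$$
This is the only numerical check in the proof, and it is the reason for using seven passes.

For $0\le j\le6$ let $\beta_j=b_j-b_{j+1}=c\rho^{7-j}/7$. Then
$$c-b_j=7\beta_j,\qquad c\,(1-2b_j)\ge j\beta_j. \tag{2}$$
The equality is immediate. For the inequality, note that $1-2b_j=2\sum_{i<j}\beta_i$, that the powers of $\rho$ decrease, and that $\rho+\dots+\rho^7=7(1-\rho^7)$. Hence
$$c\,(1-2b_j)=2c\beta_j\sum_{i=1}^{j}\rho^i\ \ge\ 2c\beta_j\cdot\frac j7\sum_{i=1}^{7}\rho^i=j\beta_j .$$

**The schedule.** After $j$ passes, row $e$ will have unused mass $z_{e,j}$, where
$$z_{e,0}=1,\qquad z_{e,j}=\frac{7(1-y_e)}{7-(7-j)y_e}\quad(1\le j\le7).$$
This sequence is nonincreasing and ends at $z_{e,7}=1-y_e$. For $0\le j\le 6$ put
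$$\mu_{e,j}=z_{e,j}-z_{e,j+1},\qquad \pi_{e,j}=z_{e,j+1}+(7-j)\mu_{e,j}.$$
Note that $0\le\pi_{e,j}\le7z_{e,j}\le7$.

The equation $(7-(7-j)y_e)\,z_{e,j}=7(1-y_e)$ holds for all $0\le j\le7$. Subtracting its instances for $j$ and $j+1$ gives the first identity below. Subtracting $\pi_{e,j}$ from both sides of the first gives the second:
$$7\mu_{e,j}=y_e\,\pi_{e,j},\qquad j\mu_{e,j}-z_{e,j+1}=(y_e-1)\,\pi_{e,j}. \tag{3}$$

> **Procedure $\mathrm{Fill}(y)$.** Start with $x=0$. For $j=0,1,\dots,6$, visit each $e\in V$ in turn and do the following.
>
> 1. Estimate $\nabla_eF(x)$ at the current $x$ by a vector $w$.
> 2. Apply the label rule to $w$ to get $p$ and $u$, and record $u_{e,j}=u$.
> 3. Add $\mu_{e,j}\,p$ to the row $x_e$.
>
> Return $x$ and the vector $\lambda$ given by $\lambda_e=\sum_{j=0}^6\beta_j\,u_{e,j}\,\pi_{e,j}$.

The output always satisfies $|x_e|=y_e$. It also satisfies $0\le\lambda_e\le7$, because $\sum_j\beta_j=\frac12$ and $0\le u_{e,j}\le2$.

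**Lemma 4.** *Suppose all estimates in $\mathrm{Fill}(y)$ are $h$-accurate. Then for every labeling $o$, with support $O$,*
$$F(x)\ \ge\ \frac{f(o)+f(\mathbf 0)}2+\langle\lambda,\,y-\mathbf 1_O\rangle-nh .$$

*Proof.* Obtain $x^o$ from $x$ by giving the unused mass $1-|x_e|$ of each row $e\in O$ to the label $o_e$. We follow the potential
$$\Phi=(1-b)F(x)+b\,F(x^o).$$
During pass $j$ we hold $b=b_j$, and after that pass we lower $b$ to $b_{j+1}$. Thus $\Phi$ starts at $(f(\mathbf 0)+f(o))/2$ and ends at $F(x)$.

*Visiting $e$ in pass $j$.* Write $\mu=\mu_{e,j}$ and $u=u_{e,j}$, and let $a=\nabla_eF(x^o)$. Since $x^o\ge x$, facts (F2) and (F3) show that $a$ is pairwise monotone and $a\le\nabla_eF(x)\le w$. So Lemma 3 applies, and in particular $G\ge cu$. By (F1), $F(x)$ changes by at least $\mu(G-h)$.

If $e\notin O$, then $F(x^o)$ changes by $\mu\langle p,a\rangle\ge\mu(G-u)$. By (2), $\Phi$ changes by at least
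$$\mu(G-b_ju)-\mu h\ \ge\ \mu(c-b_j)u-\mu h\ =\ \beta_ju\cdot7\mu-\mu h .$$

If $e\in O$, then in $x^o$ the new mass replaces an equal mass of the label $o_e$. So $F(x^o)$ changes by $\mu(\langle p,a\rangle-a_{o_e})\ge-\mu G$. By (2) and $b_j\le\frac12$, $\Phi$ changes by at least
$$\mu(1-2b_j)G-\mu h\ \ge\ \mu(1-2b_j)cu-\mu h\ \ge\ \beta_ju\cdot j\mu-\mu h .$$

*Lowering $b$ after pass $j$.* This subtracts $\beta_j(F(x^o)-F(x))$ from $\Phi$. Move from $x$ to $x^o$ one row at a time. Every intermediate point dominates every point visited during the pass. By (F3), the entries of $\nabla_eF$ at such a point are therefore at most $u_{e,j}$. Hence (F1) gives
$$F(x^o)-F(x)\le\sum_{e\in O}z_{e,j+1}\,u_{e,j}.$$

*Summing.* The terms $-\mu h$ add up to $-h\sum_ey_e\ge-nh$. Apart from these, the terms belonging to element $e$ and pass $j$ total
$$\beta_ju_{e,j}\cdot\begin{cases}7\mu_{e,j}&\text{if }e\notin O,\\ j\mu_{e,j}-z_{e,j+1}&\text{if }e\in O.\end{cases}$$
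By (3), this equals $\beta_ju_{e,j}\pi_{e,j}\,(y_e-\mathbf 1_O(e))$ in both cases. The sum over all $e$ and $j$ is $\langle\lambda,y-\mathbf 1_O\rangle$. ∎

## 4. Choosing $y$ and rounding

The vector $\lambda$ does not depend on $o$. So if $F(x)$ falls well short of $\mathrm{OPT}/2$, Lemma 4 gives a direction that moves $y$ closer to an optimal support. The rest of the proof is standard.

Let $P$ be the convex hull of the indicator vectors of the bases of the matroid. We store points of $P$ as explicit convex combinations of bases. The next lemma is one step of projected gradient ascent [18]. The projection is approximated by Frank–Wolfe steps [9], as in [10].

**Lemma 5.** *Let $y\in P$, $\lambda\in[0,7]^V$ and $0<h\le1$. With at most $h^{-2}+1$ runs of the matroid greedy algorithm, we can find $y'\in P$ such that for every base $O$,*
$$\|y'-\mathbf 1_O\|^2\le\|y-\mathbf 1_O\|^2+\tfrac{2h}7\langle\lambda,y-\mathbf 1_O\rangle+3nh^2 .$$

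*Proof.* Put $q=y+h\lambda/7$ and start with $y'=y$, so that $\|q-y'\|^2\le nh^2$. Find a maximum-weight base $B$ for the weights $q-y'$. If $\langle q-y',\mathbf 1_B-y'\rangle>nh^2$, replace $y'$ by $y'+h^2(\mathbf 1_B-y')$ and repeat. Each replacement lowers $\|q-y'\|^2$ by at least $2nh^4-nh^4=nh^4$, so there are at most $h^{-2}$ replacements.

At the end, every base $O$ satisfies $\langle q-y',\mathbf 1_O-y'\rangle\le nh^2$. Hence
$$\|y'-\mathbf 1_O\|^2=\|q-\mathbf 1_O\|^2-\|q-y'\|^2+2\langle q-y',\mathbf 1_O-y'\rangle\le\|q-\mathbf 1_O\|^2+2nh^2 .$$
Expanding $\|q-\mathbf 1_O\|^2=\|(y-\mathbf 1_O)+h\lambda/7\|^2$ proves the claim. ∎

The last ingredient is swap rounding [3], applied as in [17].

**Lemma 6.** *Let $x$ be a fractional labeling with row masses $y\in P$. In polynomial time we can draw a feasible labeling $s$ with $\mathbb Ef(s)\ge F(x)$.*

*Proof.* Independently draw a label $\sigma_e$ from the distribution $x_e/y_e$ for each $e$, using label $1$ if $y_e=0$. For $S\subseteq V$, let $g(S)$ be the value of $f$ on $\sigma$ restricted to $S$. By (1), $g$ is submodular. Let $\hat g(y)=\mathbb E\,g(R)$, where $R$ contains each $e$ independently with probability $y_e$. Then $\mathbb E_\sigma\,\hat g(y)=F(x)$. The function $\hat g$ is multilinear with nonpositive mixed second derivatives, so it is convex in every direction $\mathbf 1_{e'}-\mathbf 1_e$.

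Take two different bases $A,B$ in the representation of $y$, with coefficients $\alpha,\alpha'>0$. By symmetric base exchange, there are $e\in A\setminus B$ and $e'\in B\setminus A$ such that $A-e+e'$ and $B-e'+e$ are bases. With probability $\alpha'/(\alpha+\alpha')$, replace $A$ by $A-e+e'$. Otherwise replace $B$ by $B-e'+e$. This moves $y$ by a mean-zero multiple of $\mathbf 1_{e'}-\mathbf 1_e$, so the expectation of $\hat g(y)$ does not decrease.

After at most $n$ such exchanges the two bases coincide, and we merge them. When a single base remains, return $\sigma$ restricted to it. ∎

**Proof of Theorem 1.** Let $h=1/\lceil16n/\varepsilon\rceil$ and $N=h^{-2}$.

> **Algorithm.** Let $y^1$ be the indicator vector of any base. For $r=1,\dots,N$, compute $(x^r,\lambda^r)=\mathrm{Fill}(y^r)$, and obtain $y^{r+1}$ from $y^r$ and $\lambda^r$ by Lemma 5. Then choose $r\in\{1,\dots,N\}$ uniformly at random and round $x^r$ by Lemma 6.

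To estimate a gradient entry, average $J=\lceil8h^{-2}\ln(14nk/h^3)\rceil$ fresh samples of the marginal and add $h/2$. The result is always at most $2$. By Hoeffding's inequality [12], conditionally on the past, the average deviates from its mean by more than $h/2$ with probability at most $2\exp(-Jh^2/8)\le h/(7nkN)$. There are $7nkN$ entries to estimate. So with probability at least $1-h$, all estimates are $h$-accurate.

By (1), every unselected element has a label with nonnegative marginal. Hence some optimal labeling $o$ has a base $O$ as its support. Summing Lemma 5 over the $N$ rounds, and using $\|y^1-\mathbf 1_O\|^2\le n$ and $Nh^2=1$, gives
$$0\le n+\frac{2h}7\sum_{r=1}^N\langle\lambda^r,y^r-\mathbf 1_O\rangle+3n .$$
So the average of $\langle\lambda^r,y^r-\mathbf 1_O\rangle$ is at least $-14nh$. When all estimates are accurate, Lemma 4 therefore gives
$$\frac1N\sum_{r=1}^NF(x^r)\ge\frac{\mathrm{OPT}+f(\mathbf 0)}2-15nh .$$
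Otherwise the left side is still nonnegative. By Lemma 6, $f(\mathbf 0)\le\mathrm{OPT}$ and $\mathrm{OPT}\ge1$,
$$\mathbb Ef(s)\ge(1-h)\,\frac{\mathrm{OPT}+f(\mathbf 0)}2-15nh\ge\frac{\mathrm{OPT}+f(\mathbf 0)}2-16nh\,\mathrm{OPT}.$$
Since $16nh\le\varepsilon$, this is the claimed bound.

The algorithm makes $O(nkNJ)=O(kn^5\varepsilon^{-4}\log(nk/\varepsilon))$ value queries and $O(N^2)$ greedy runs. The point $y$ changes only through at most $N^2$ updates of the form $y\leftarrow(1-h^2)y+h^2\mathbf 1_B$. Its representation therefore has polynomially many bases, with coefficients of polynomial bit length. So the running time and the number of independence queries are polynomial. ∎

This completes the proof of the theorem of [15].

## 5. Exactly one half

We remove $\varepsilon$ by the usual device of guessing one element, as in [8].

**Proof of Corollary 2.** We may assume that the matroid has positive rank. For every non-loop $e$ and every label $i$, consider the function $s\mapsto f(s+(e,i))$ on labelings of $V\setminus\{e\}$. It is nonnegative and $k$-submodular. Apply Theorem 1 to it, with $e$ contracted in the matroid and $\varepsilon=1/(2n)$, and add $(e,i)$ to the result. All the labelings obtained are feasible. Return the best one.

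Let $o$ be an optimal labeling whose support $O$ is a base. By (1) and $f(\mathbf 0)\ge0$,
$$\mathrm{OPT}\le f(\mathbf 0)+\sum_{e\in O}\Delta_{e,o_e}(\mathbf 0)\le\sum_{e\in O}f(\mathbf 0+(e,o_e)).$$
So some $e\in O$ has $f(\mathbf 0+(e,o_e))\ge\mathrm{OPT}/n$. In the instance for $(e,o_e)$, the optimum is $\mathrm{OPT}$ and the empty labeling has value at least $\mathrm{OPT}/n$. That run therefore has expected value at least
$$\frac{\mathrm{OPT}+\mathrm{OPT}/n}2-\frac{\mathrm{OPT}}{2n}=\frac{\mathrm{OPT}}2 .\qquad∎$$
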